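\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\e}{\epsilon}
\newcommand{\half}{\frac{1}{2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Current conservation and uniqueness at fixed energy on asymptotically hyperbolic Liouville surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daud\'e, Kamran and Nicoleau proved that a Liouville surface with two asymptotically hyperbolic ends is determined by its generalized Weyl-Titchmarsh operator at one non-zero energy. We give a short and elementary proof of their theorem, under weaker assumptions on the metric. The proof uses no special functions and no asymptotic formula for large angular momenta. Instead, conservation of the current turns a Gronwall bound for the radial solutions into exponential decay of the transmission coefficient. This one estimate gives the angular part of the metric by linear algebra, and the radial part by the Phragm\'en-Lindel\"of principle.

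\vspace{0.5cm}
\noindent \textit{Keywords}. Inverse scattering, Liouville surfaces, conserved current, Weyl-Titchmarsh function.

\noindent \textit{2020 Mathematics Subject Classification}. Primaries 81U40, 34A55; Secondary 58J50.
\end{abstract}

\tableofcontents

\section{Introduction. Statement of the theorem.} \label{Intro}

Liouville metrics are the two-dimensional Riemannian metrics that can be written
\begin{equation} \label{Metric}
  g = (a(x) - b(y)) \, (dx^2 + dy^2).
\end{equation}
They usually have no Killing field, and yet their Laplacian admits separation of variables. Fix once and for all an energy $\lambda \in \R \setminus \{0\}$ and put
$$
  k = \lambda^2 + \frac14, \qquad q = -k a.
$$
A product $\psi(x) Y(y)$ solves the stationary wave equation $-\Delta_g f - \frac14 f = \lambda^2 f$ as soon as, for some constant $z$,
\begin{eqnarray}
  -Y'' + k \, b(y) Y & = & z Y, \label{Angular} \\
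  \psi'' & = & (z + q(x)) \, \psi. \label{Radial}
\end{eqnarray}
These are the angular and the radial equations. One writes $z = \mu^2$ and calls $\mu$ the angular momentum.

This paper concerns the problem, solved by Daud\'e, Kamran and Nicoleau in \cite{DKN}, of recovering $g$ from scattering data at the single energy $\lambda$. We work with the following surfaces.

\begin{defi} \label{AHLS}
An asymptotically hyperbolic Liouville surface is a cylinder $\S = (0,A)_x \times (\R / B\Z)_y$ with a metric (\ref{Metric}), where $a$ and $b$ are real and continuous, $a(x) > b(y)$, and
\begin{equation} \label{AH}
  \int_0^{A/2} x \left| a(x) - \frac{1}{x^2} \right| dx + \int_{A/2}^A (A-x) \left| a(x) - \frac{1}{(A-x)^2} \right| dx < \infty.
\end{equation}
\end{defi}

This class contains the surfaces of \cite[Definition 1.1]{DKN}, which are modelled on \cite{IK}. There $a$ and $b$ are smooth, and the hypotheses include the bound
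$$
  \left| x^2 (a(x) - b(y)) - 1 \right| \leq K (1 + |\log x|)^{-1-\e_0}, \qquad \e_0 > 0,
$$
near $x = 0$, and its analogue near $x = A$. Dividing by $x$, respectively by $A-x$, and integrating gives (\ref{AH}).

Let us describe the data. The angular operator
$$
  H = -\frac{d^2}{dy^2} + k \, b(y)
$$
is selfadjoint on $L^2(\R/B\Z)$ with compact resolvent. Let $z_0 \leq z_1 \leq \dots$ be its eigenvalues, repeated according to multiplicity, and let $(Y_n)$ be a corresponding orthonormal basis of eigenfunctions. The min-max principle gives
\begin{equation} \label{MinMax}
  \left| z_{2j} - \left( \frac{2\pi j}{B} \right)^2 \right| \leq k \max |b|, \qquad j \geq 0.
\end{equation}
We shall see in Section \ref{RadialODE} that, for each $z \in \C$, the radial equation has unique solutions $u, v, w$ such that
\begin{equation} \label{Jost}
  u \sim x^{\half - i\lambda}, \quad v \sim x^{\half + i\lambda} \quad (x \to 0), \qquad w \sim (A-x)^{\half - i\lambda} \quad (x \to A).
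\end{equation}
With $W(f,h) = fh' - f'h$, we set
\begin{equation} \label{DefR}
  \Delta(z) = W(w,u), \qquad \delta(z) = W(w,v), \qquad R(z) = -\frac{\delta(z)}{\Delta(z)}.
\end{equation}
The solutions used in \cite{DKN} are $S_{10} = C_{10} u$, $S_{20} = v / (2i\lambda C_{10})$ and $S_{11} = C_{11} w$, where $C_{10}$ and $C_{11}$ are non-zero normalizing constants. The generalized Weyl-Titchmarsh function is
\begin{equation} \label{WT}
  M_q(z) = -\frac{W(S_{11}, S_{20})}{W(S_{11}, S_{10})} = \frac{R(z)}{2i\lambda C_{10}^2}.
\end{equation}
It is well defined and bounded for real $z$ by Lemma \ref{Unitarity} below.

\begin{defi}
The generalized Weyl-Titchmarsh operator at energy $\lambda$ is the operator $M(\lambda) = M_q(H)$ on $L^2(\R/B\Z)$. That is, $M(\lambda) Y_n = M_q(z_n) Y_n$ for all $n$.
\end{defi}

The following statement is \cite[Theorem 1.1]{DKN}, for the larger class of Definition \ref{AHLS}. Objects attached to the second surface carry a tilde.

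\begin{thm} \label{Main}
Let $(\S,g)$ and $(\tilde\S, \tilde g)$ be asymptotically hyperbolic Liouville surfaces with $B = \tilde B$. If $M(\lambda) = \tilde M(\lambda)$ for one real $\lambda \neq 0$, then $A = \tilde A$ and
$$
  \tilde a = a + C, \qquad \tilde b = b + C
$$
for some $C \in \R$. In particular, $\tilde g = g$.
\end{thm}

Two comments are in order. First, the normalizing constants need not be the same for the two surfaces. Second, the theorem is a statement about scattering. The solution $v + Ru$ is a multiple of $w$, so it describes a wave $x^{\half + i\lambda}$ sent in from the end $\{x = 0\}$, with nothing sent in from $\{x = A\}$. Thus $R(H)$ is, up to normalization, the reflection operator of the end $\{x = 0\}$. Changing $x$ into $A - x$ shows that the reflection operator of the other end also determines the surface up to isometry.

We now compare our proof with earlier work. The proof in \cite{DKN} rests on the asymptotics of the radial solutions for large complex $\mu$, which are obtained, following Freiling and Yurko \cite{FY}, by perturbing modified Bessel functions. To recover $b$, it shows that $|M_q|$ is eventually strictly increasing, using the asymptotics of $d\Delta/dz$ from \cite{FY}. To recover $a$, it uses the Cartwright class, the Hadamard factorization of $\Delta$ and $\delta$, and a Borg-Marchenko argument with a $2 \times 2$ matrix of solutions. Gobin \cite{Go} carried the approach over to three-dimensional St\"ackel manifolds. Short proofs of Borg-Marchenko theorems are known for singular selfadjoint operators \cite{KST, ET}, but they take as a hypothesis that the solutions of the two equations have matching behaviour at high energy, and this has to be verified in each application.

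Our point is that this asymptotic analysis can be dropped altogether. For real $z$, the solution $w$ carries a non-zero current $\Im(\bar w w') = \lambda$, which does not depend on $z$. By Sturm comparison, this forces the product $|w(\e)| \, |w(A-\e)|$ to be exponentially large in $\mu$. Together with a crude upper bound on the solutions, it shows that the transmission coefficient satisfies
\begin{equation} \label{Tunnel}
  T(\mu^2) = O\big( e^{-(A - \eta)\mu} \big), \quad \mu \to +\infty, \qquad \textrm{for every } \eta > 0.
\end{equation}
This estimate is used twice. It implies that the eigenspaces of $M(\lambda)$ are finite-dimensional. They are invariant under $\tilde H - H = k(\tilde b - b)$, and so $\tilde b - b$ is constant, with no need for monotonicity. It also controls one scalar entire function, whose vanishing gives both $a$ and $A$.

Apart from these two arguments, the ingredients are borrowed. The order of the steps is that of \cite{DKN}. The passage from discrete to continuous angular momenta is the Complex Angular Momentum (CAM) method of Regge \cite{Re}, used with a M\"untz condition as in Ramm \cite{Ra} and \cite{DKN}. The entire function in the last step, and the way its vanishing is exploited, come from Bennewitz's proof of the local Borg-Marchenko theorem \cite{Be}; see also \cite{KST, ET} and, at fixed energy, \cite{DN}. Conservation of the current is of course classical, and the real solution (\ref{s}) built from it is the one in Milne's amplitude-phase representation \cite{Mi}. No result of these papers is used below.

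Section \ref{RadialODE} treats the radial equation and proves (\ref{Tunnel}). Section \ref{IP} proves Theorem \ref{Main}.

\section{The radial equation} \label{RadialODE}

In this section, $K$ denotes positive constants that may depend on $\lambda$, on $a$ and on the points of $(0,A)$ under consideration, but never on $\mu$.

\subsection{Construction of the solutions and an upper bound}

\begin{lemma} \label{Upper}
For each $z \in \C$, equation (\ref{Radial}) has unique solutions $u, v, w$ satisfying (\ref{Jost}). They and their $x$-derivatives are entire in $z$, and $W(u,v) = 2i\lambda$. Moreover, for fixed $x \in (0,A)$ and $\Re \mu \geq 0$,
\begin{equation} \label{Bound}
  (1 + |\mu|)^{\half} \, |u(x,\mu^2)| + (1 + |\mu|)^{-\half} \, |u'(x,\mu^2)| \leq K e^{x \Re \mu}.
\end{equation}
The same bound holds for $v$, and it holds for $w$ with $K e^{(A-x) \Re \mu}$ on the right.
\end{lemma}

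\begin{proof}
Write $q = -k/x^2 + q_0$. By (\ref{AH}), $I(x) = \int_0^x t |q_0(t)| \, dt$ is finite for $x < A$. The substitution $u = \sqrt{x} f$ turns (\ref{Radial}) into $(x\partial_x)^2 f + \lambda^2 f = x^2 (z + q_0) f$, so we solve
$$
  f(x) = x^{-i\lambda} + \frac{1}{\lambda} \int_0^x \sin\left( \lambda \log \frac{x}{t} \right) t \, (z + q_0(t)) f(t) \, dt
$$
by iteration. The $n$-th term of the series is a polynomial in $z$, bounded by $\sigma^n / n!$, where
$$
  \sigma = \sigma(x,z) = \frac{1}{|\lambda|} \left( \frac{|z| x^2}{2} + I(x) \right).
$$
The series therefore converges locally uniformly in $z$. Differentiating the integral equation in $x$, we see that $f$ and $f'$ are entire in $z$ and that
\begin{equation} \label{Volterra}
  |f - x^{-i\lambda}| \leq e^\sigma - 1, \qquad |x f' + i\lambda x^{-i\lambda}| \leq |\lambda| (e^\sigma - 1).
\end{equation}
This constructs $u$, with $u' = x^{-\half} (f/2 + x f')$. Replacing $\lambda$ by $-\lambda$ gives $v$, and letting $x \to 0$ in (\ref{Volterra}) gives $W(u,v) = 2i\lambda$. Uniqueness holds because no non-trivial combination of $u$ and $v$ is $o(\sqrt{x})$ at $0$.

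By continuity, it is enough to prove (\ref{Bound}) when $t_0 := 1/|\mu| \leq x$. Take $z = \mu^2$ and let
$$
  E(t) = |\mu|^2 |u(t)|^2 + |u'(t)|^2.
$$
Since $\sigma(t_0, \mu^2) \leq (\half + I(x)) / |\lambda|$, (\ref{Volterra}) gives $E(t_0) \leq K |\mu|$. Next, $|\mu|^2 + \mu^2 = 2\mu \Re \mu$ and $2 |u| |u'| \leq E / |\mu|$, so that
$$
  E' = 2 \Re \left[ (|\mu|^2 + \mu^2 + q) \, u \, \overline{u'} \right] \leq \left( 2 \Re \mu + t_0 |q| \right) E.
$$
As $\int_{t_0}^x t_0 |q(t)| \, dt \leq k + I(x)$, Gronwall's inequality yields $E(x) \leq K |\mu| e^{2x \Re \mu}$. This proves (\ref{Bound}). The same argument applies to $v$, and the statements on $w$ follow by changing $x$ into $A - x$.
\end{proof}

Evaluating the Wronskians (\ref{DefR}) at $x = A/2$, we deduce that $\Delta$ and $\delta$ are entire and that
\begin{equation} \label{BoundW}
  |\Delta(\mu^2)| + |\delta(\mu^2)| \leq K e^{A \Re \mu}, \qquad \Re \mu \geq 0.
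\end{equation}

\subsection{The current and the transmission coefficient}

Let $z$ be real. Then (\ref{Radial}) has real coefficients, so $v = \bar u$, and the current
$$
  J(\psi) = \Im (\bar\psi \psi') = \frac{1}{2i} W(\bar\psi, \psi)
$$
of a solution $\psi$ does not depend on $x$. From $W(u,v) = 2i\lambda$, and from the same identity after changing $x$ into $A - x$, we get
\begin{equation} \label{Current}
  J(u) = -\lambda, \qquad J(w) = \lambda.
\end{equation}
In particular, $u$ has no zero in $(0,A)$.

\begin{lemma} \label{Unitarity}
For real $z$ we have $\Delta(z) \neq 0$, and there is a number $T(z) \neq 0$, the transmission coefficient, such that
\begin{equation} \label{RT}
  v + R u = T w, \qquad |R|^2 + |T|^2 = 1.
\end{equation}
\end{lemma}

\begin{proof}
The currents of $u$ and $w$ have opposite signs, so these solutions are not proportional and $\Delta \neq 0$. By (\ref{DefR}), $W(w, v + Ru) = 0$. Hence $v + Ru = Tw$ for some $T$, and $T \neq 0$ because $u$ and $v$ are independent. The currents of the two sides are $\lambda (1 - |R|^2)$ and $\lambda |T|^2$.
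\end{proof}

\begin{prop} \label{Decay}
For every $\eta > 0$, we have $T(\mu^2) = O( e^{-(A-\eta)\mu} )$ as $\mu \to +\infty$.
\end{prop}

\begin{proof}
Fix $0 < \e < A/2$, and choose $m > 0$ with $|q| \leq m^2$ on $[\e, A - \e]$. Let $\mu \geq m + 1$, $z = \mu^2$ and $\nu = \mu - m$, so that $z + q \geq \nu^2$ on this interval. The function
\begin{equation} \label{s}
  s(x) = \frac{1}{\lambda} \Im \left( \overline{w(\e)} \, w(x) \right)
\end{equation}
is a real solution of (\ref{Radial}) with $s(\e) = 0$ and, by (\ref{Current}), $s'(\e) = 1$. It therefore satisfies
$$
  s(x) = \frac{\sinh \nu (x - \e)}{\nu} + \int_\e^x \frac{\sinh \nu (x - t)}{\nu} \, (z + q(t) - \nu^2) \, s(t) \, dt.
$$
On $[\e, A-\e]$, all the terms obtained by iterating this equation are non-negative. Keeping only the first one, we find
$$
  |w(\e)| \, |w(A - \e)| \geq |\lambda| \, s(A - \e) \geq |\lambda| \, \frac{\sinh \nu (A - 2\e)}{\nu} \geq \frac{e^{(A - 2\e)\mu}}{K \mu}.
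$$
On the other hand, $|T w| = |\bar u + R u| \leq 2 |u|$ by (\ref{RT}). Lemma \ref{Upper} then gives
$$
  |T| \, |w(\e)| \, |w(A - \e)| \leq 2 \, |u(\e)| \, |w(A - \e)| \leq \frac{K e^{2\e\mu}}{\mu}.
$$
Dividing, we obtain $|T| \leq K e^{-(A - 4\e)\mu}$, and $\e$ is arbitrarily small.
\end{proof}

\begin{coro} \label{Finite}
Every eigenspace of $R(H)$ is spanned by finitely many of the $Y_n$. In particular, it is invariant under $H$.
\end{coro}

\begin{proof}
The eigenspace for an eigenvalue $r$ is the closed span of the $Y_n$ with $R(z_n) = r$. We have $|r| < 1$ by Lemma \ref{Unitarity}, whereas $|R(z_n)|^2 = 1 - |T(z_n)|^2 \to 1$ by Proposition \ref{Decay}.
\end{proof}

\section{Uniqueness at fixed energy} \label{IP}

We now prove Theorem \ref{Main}. By (\ref{WT}), its hypothesis reads
\begin{equation} \label{Hyp}
  R(H) = c \, \tilde R(\tilde H), \qquad c = (C_{10} / \tilde C_{10})^2 \neq 0.
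\end{equation}
We shall need the following two cases of the Phragm\'en-Lindel\"of principle \cite[Theorem 1.4.2]{Boa}.

\medskip
\noindent (PL) \emph{Let $f$ be holomorphic in a neighbourhood of a closed sector with vertex $0$, and let $|f| \leq K$ on the two boundary rays. Suppose either that the sector is a quadrant in which $f(\mu) = O(e^{h|\mu|})$ for some $h$, or that it is a half-plane in which $f$ is bounded. Then $|f| \leq K$ in the whole sector.}

\subsection{Recovery of the angular function}

Let $V$ be the eigenspace of $R(H)$ that contains $Y_0$. By (\ref{Hyp}), it is also an eigenspace of $\tilde R(\tilde H)$. Corollary \ref{Finite} shows that $V$ is finite-dimensional and invariant under both $H$ and $\tilde H$. It is therefore invariant under $(\tilde H - H)/k$, which is multiplication by $\beta = \tilde b - b$.

Let $P$ be the characteristic polynomial of this map on $V$. By the Cayley-Hamilton theorem,
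$$
  P(\beta(y)) \, Y_0(y) = 0 \qquad \textrm{for all } y.
$$
Being a non-trivial solution of (\ref{Angular}), $Y_0$ has only isolated zeros, so $P(\beta) = 0$ everywhere. The continuous function $\beta$ thus takes finitely many values, and it is a real constant $C$:
$$
  \tilde b = b + C.
$$

\subsection{Removal of the constant}

Replace $(\tilde a, \tilde b)$ by $(\tilde a - C, \tilde b - C)$. This preserves $\tilde g$ and condition (\ref{AH}). It changes $\tilde H$ into $\tilde H - kC$ and $\tilde q$ into $\tilde q + kC$, hence $\tilde R(z)$ into $\tilde R(z + kC)$. The operator $\tilde R(\tilde H)$ is unchanged. We may therefore assume that $\tilde H = H$, and (\ref{Hyp}) becomes
\begin{equation} \label{Discrete}
  R(z_n) = c \, \tilde R(z_n), \qquad n \geq 0.
\end{equation}
It remains to prove that $\tilde A = A$ and $\tilde a = a$.

\subsection{The CAM step}

By (\ref{MinMax}), there is $j_0$ such that the numbers $\mu_j = \sqrt{z_{2j}}$, $j \geq j_0$, are positive and distinct, and $\mu_j \sim 2\pi j / B$. The entire function
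$$
  D(\mu) = e^{-(A + \tilde A)\mu} \left( \delta(\mu^2) \tilde\Delta(\mu^2) - c \, \tilde\delta(\mu^2) \Delta(\mu^2) \right)
$$
vanishes at these points by (\ref{Discrete}), and $|D| \leq K$ in the half-plane $\Re \mu \geq 0$ by (\ref{BoundW}). The product $\prod_{j = j_0}^N (\mu_j - \mu)/(\mu_j + \mu)$ has modulus $1$ on $i\R$ and at infinity. Applying (PL) to the quotient of $D$ by this product, we get
$$
  |D(\mu)| \leq K \prod_{j = j_0}^N \left| 1 - \frac{2\mu}{\mu_j + \mu} \right|, \qquad \mu > 0.
$$
Since $\sum 1/\mu_j = \infty$, the right-hand side tends to $0$ as $N \to \infty$. Hence $D(\mu) = 0$, that is,
\begin{equation} \label{Continuous}
  R(\mu^2) = c \, \tilde R(\mu^2) \qquad \textrm{for all } \mu > 0.
\end{equation}

\subsection{Recovery of the radial function}

Fix $0 < x < \min(A, \tilde A)$ and consider the even entire function
$$
  F(\mu) = c \, u(x,\mu^2) \, \tilde v(x,\mu^2) - v(x,\mu^2) \, \tilde u(x,\mu^2).
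$$
By Lemma \ref{Upper},
\begin{equation} \label{BoundF}
  |F(\mu)| \leq \frac{K e^{2x \Re \mu}}{1 + |\mu|}, \qquad \Re \mu \geq 0.
\end{equation}
For $\mu > 0$, substitute $v = Tw - Ru$ and $\tilde v = \tilde T \tilde w - \tilde R \tilde u$. The terms in $u \tilde u$ cancel by (\ref{Continuous}), leaving
$$
  F = c \, \tilde T \, u \, \tilde w - T \, \tilde u \, w.
$$
Here $u \tilde w = O(e^{\tilde A \mu})$ and $\tilde u w = O(e^{A\mu})$ by Lemma \ref{Upper}. Proposition \ref{Decay} thus shows that, for every $\eta > 0$, the function $e^{-\eta\mu} F(\mu)$ is bounded on the positive real axis.

By (\ref{BoundF}) and (PL) in the first and fourth quadrants, $e^{-\eta\mu} F(\mu)$ is bounded for $\Re \mu \geq 0$. By (PL) in this half-plane, it is then bounded by the constant $K$ of (\ref{BoundF}), which does not depend on $\eta$. Letting $\eta \to 0$ and using that $F$ is even, we get $|F| \leq K$ on $\C$. So $F$ is constant by Liouville's theorem. It tends to $0$ along $i\R$ by (\ref{BoundF}), and therefore $F = 0$.

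Now take $\mu = 0$ and let $x$ vary in $(0, \min(A, \tilde A))$. The functions $u$ and $\tilde u$ do not vanish, by (\ref{Current}), and we have shown that $v/u = c \, \tilde v / \tilde u$. Differentiating, and using $W(u,v) = W(\tilde u, \tilde v) = 2i\lambda$, we get $\tilde u^2 = c \, u^2$. Hence $\tilde u / u$ is constant, and
$$
  \tilde q = \frac{\tilde u''}{\tilde u} = \frac{u''}{u} = q \qquad \textrm{on } (0, \min(A, \tilde A)).
$$
By (\ref{AH}), $q$ is unbounded near $A$, whereas $\tilde q$ is continuous on $(0, \tilde A)$. This rules out $A < \tilde A$, and $\tilde A < A$ is ruled out in the same way. Thus $\tilde A = A$ and $\tilde a = a$. Restoring the constant $C$, we have $\tilde a = a + C$ and $\tilde b = b + C$, so that $\tilde g = g$. Theorem \ref{Main} is proved. \qed

\end{document}
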